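\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\boldsymbol G}
\newcommand{\HH}{\boldsymbol H}
\newcommand{\SIGMA}{\boldsymbol\sigma}
\newcommand{\pr}{\mathbb P}
\newcommand{\qr}{\mathbb Q}
\newcommand{\ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm e}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\dks}{d_{\mathrm{KS}}}
\newcommand{\Min}{m_{\mathrm{in}}}
\newcommand{\Nin}{N_{\mathrm{in}}}
\newcommand{\agree}{\mathfrak a}
\newcommand{\ov}{\mathfrak o}
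\newcommand{\Lbal}{L^{\mathrm{bal}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\kl}{\operatorname{kl}}

\begin{document}

\title{MAP inference misses the recovery threshold of the disassortative stochastic block model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sparse disassortative stochastic block model with any number $q\geq2$ of communities and any signal strength.
We prove that, on an interval of average degrees above the information-theoretic threshold, the communities cannot be recovered from the set of all modes of the posterior.
In particular, a uniformly random mode has vanishing agreement with the ground truth.
Uncorrelated modes also exist if the class sizes are prescribed.
For equal sizes and $q\geq3$ they persist as long as the Erd\H os--R\'enyi graph of the same average degree is $q$-colourable.
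This strengthens a conditional result for three communities [Coja-Oghlan, Krieg, Lawnik and Scheftelowitsch (2024)].
The proofs rest on differential inequalities and need no numerical input.
\hfill{\em MSc: 05C80, 62B10, 68R10}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
In the {\em stochastic block model} (`SBM') one tries to infer a hidden partition from a random graph~\cite{Abbe,Decelle}.
Perhaps the most obvious approach is {\em maximum a posteriori} (`MAP') inference, which outputs a mode of the posterior distribution.
Leaving running time aside, does this approach work whenever inference is possible at all?

Abbe~\cite{Abbe} noticed that with two communities a mode can be uncorrelated with the hidden partition if the giant component is small.
Coja-Oghlan, Krieg, Lawnik and Scheftelowitsch~\cite{CKLS} gave evidence for uncorrelated modes with three communities.
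Their result depends on an unproved assumption about a system of differential equations, and it reaches the recoverable phase only if edges within communities are very rare.
Here we show that the answer to the question is negative for every symmetric disassortative SBM.

Fix $q\geq2$ and $d,\beta>0$, and write $V_n=\{1,\ldots,n\}$ and $[q]=\{1,\ldots,q\}$.
Draw the {\em ground truth} $\SIGMA^*\in[q]^{V_n}$ uniformly.
Given $\SIGMA^*$, the graph $\G^*$ contains each pair $uv$ independently, with probability $\din/n$ if $\SIGMA^*_u=\SIGMA^*_v$ and $\dout/n$ otherwise, where
\[
\din=\frac{qd\eul^{-\beta}}{q-1+\eul^{-\beta}},\qquad \dout=\frac{qd}{q-1+\eul^{-\beta}}.
\]
The quality of a colouring $\sigma\in[q]^{V_n}$ is measured by its {\em agreement}
\[
\agree(\sigma)=\frac1{q-1}\Big(-1+\frac qn\max_{\kappa\in\mathbb S_q}\sum_{v\in V_n}\one\{\SIGMA^*_v=\kappa(\sigma_v)\}\Big)\in[0,1].
\]
The {\em information-theoretic threshold} $d_*=d_*(q,\beta)$ is the infimum of those $d$ for which some, possibly randomised, estimator $\hat\sigma(\G^*)$ satisfies $\limsup_n\ex[\agree(\hat\sigma)]>0$.
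Recovery is possible for every $d>d_*$, because deleting edges at random lowers $d$.
It is known~\cite{AS,BMNN,MNS} that
\[
0<d_*\leq\dks=\Big(\frac{q-1+\eul^{-\beta}}{1-\eul^{-\beta}}\Big)^2.
\]
Above the {\em Kesten--Stigum threshold} $\dks$ there is an efficient recovery algorithm~\cite{AS}.

\subsection{Results}
Following~\cite{CKLS}, define the {\em loss}
\begin{equation}\label{eqloss}
L_{\G^*}(\sigma)=\frac1n\log\frac{\max_\tau\pr[\SIGMA^*=\tau\mid\G^*]}{\pr[\SIGMA^*=\sigma\mid\G^*]},
\end{equation}
and let $\cM(\G^*)=\{\sigma:L_{\G^*}(\sigma)=0\}$ be the set of {\em modes}.
Our main result says that, in a window above $d_*$, this entire set is useless for recovery.
As usual, `w.h.p.' means with probability $1-o(1)$.

\begin{theorem}\label{thm_main}
For all $q\geq2$ and $\beta>0$ there exists $\eps>0$ such that the following holds for $0<d<d_*+\eps$.
Every estimator $\hat\sigma$, randomised or not, that depends on $\G^*$ only through the set $\cM(\G^*)$ has $\agree(\hat\sigma)=o(1)$ w.h.p.
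In particular, w.h.p.\ a uniformly random mode $\sigma$ satisfies
\[
\agree(\sigma)=o(1)\qquad\mbox{and}\qquad L_{\G^*}(\sigma)=0,\qquad\mbox{while}\qquad L_{\G^*}(\SIGMA^*)=\Omega(1).
\]
\end{theorem}

One may also wish to prescribe the {\em profile} $(|\sigma^{-1}(s)|)_{s\in[q]}$ of the estimate.
Call $\sigma$ {\em balanced} if its class sizes differ by at most one, and define $\Lbal_{\G^*}$ as in~\eqref{eqloss} with the maximum taken over balanced $\tau$ only.

\begin{theorem}\label{thm_profile}
For all $q\geq2$ and $\beta>0$ there exists $\eps>0$ such that the following holds for $0<d<d_*+\eps$.
For each profile $\nu$ there is an estimator $\hat\sigma_\nu(\G^*)$ that always maximises the posterior among the colourings with profile $\nu$, and $\max_\nu\agree(\hat\sigma_\nu)=o(1)$ w.h.p.
In particular, w.h.p.\ some balanced $\sigma$ has $\agree(\sigma)=o(1)$ and $\Lbal_{\G^*}(\sigma)=0$, while $\Lbal_{\G^*}(\SIGMA^*)=\Omega(1)$.
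\end{theorem}

For balanced colourings we obtain a second range of degrees, which does not depend on $\beta$.

\begin{theorem}\label{thm_col}
Let $q\geq3$ and $\beta>0$, and let $d>0$ be such that the Erd\H os--R\'enyi graph $\G(n,d/n)$ is $q$-colourable w.h.p.
Then w.h.p.\ $\G^*$ has a balanced proper $q$-colouring $\sigma$ with
\[
\agree(\sigma)=o(1)\qquad\mbox{and}\qquad\Lbal_{\G^*}(\sigma)=0,\qquad\mbox{while}\qquad\Lbal_{\G^*}(\SIGMA^*)=\frac{d\beta+o(1)}{2(q-1)\eul^\beta+2}.
\]
\end{theorem}

The equality $d_*=\dks$ holds for $q=2$~\cite{MNS}, and for $q\in\{3,4\}$ if $\beta$ is small~\cite{MSS}.
For $q=3$ and all $\beta$ it is the subject of a recent computer-assisted preprint~\cite{OpenAI}.
None of our proofs uses this equality.
Wherever it holds, Theorems~\ref{thm_main} and~\ref{thm_profile} show that MAP fails at degrees where an efficient algorithm succeeds.
Thus, granting~\cite{OpenAI}, this happens with three communities for {\em every} $\beta>0$.

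Let us compare with~\cite{CKLS}.
That paper treats $q=3$, under an assumption supported numerically for $d\leq4.03$; such degrees exceed $\dks$ only if $\beta$ is about $6$ or larger.
It obtains loss $o(1)$ w.h.p., and loss zero with probability $\Omega(1)$.
Its proof regards balanced proper colourings as maximisers of the posterior.
They are maximisers among balanced colourings, so we read the result as a statement about $\Lbal$.
They are not maximisers among all colourings, because the non-edges favour unequal classes: by Fact~\ref{fact_gap} below, w.h.p.\ every balanced colouring has $L_{\G^*}=\Omega(1)$.

Theorem~\ref{thm_col} strengthens the result for $\Lbal$.
It gives exact modes w.h.p., it holds for all $q\geq3$, and it extends to the colourability threshold, wherever that lies.
Achlioptas and Moore~\cite{AM} showed, with the help of numerical integration, that $\G(n,d/n)$ is $3$-colourable w.h.p.\ for $d\leq4.03$.
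The threshold is predicted to be about $4.69$~\cite{KMRSZ}.
Theorems~\ref{thm_main} and~\ref{thm_profile} remove the restriction on $\beta$, and Theorem~\ref{thm_main} concerns the unrestricted loss~\eqref{eqloss}.

We do not compute $\eps$, nor the degree at which MAP begins to succeed.
For prescribed profiles we do not decide whether a {\em uniformly random} maximiser is uncorrelated with $\SIGMA^*$.

\subsection{Further related work}
The phase diagram of the sparse SBM was predicted in~\cite{Decelle}, and a variational formula for $d_*$ in the disassortative case was proved in~\cite{CKPZ}.
Results on optimal partitions mostly concern stronger signals.
For two assortative communities, the minimum bisection is determined far above the threshold in~\cite{CCKS}.
At large degrees it detects the presence of communities from about $2.33$ times the Kesten--Stigum threshold~\cite{DMS}.
In the Gaussian analogue of the two-community model, maximum likelihood is predicted to attain the optimal threshold~\cite{JMR}.
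Our argument is specific to bounded average degree.

To prove the first two theorems we adapt the method by which Aizenman and Grimmett~\cite{AG} obtain strict inequalities between percolation thresholds.
The role of pivotal edges is played by posterior pair correlations, whose link with the relative entropy of the SBM is familiar from~\cite{CKPZ}.
Theorem~\ref{thm_col} uses an interpolation in the style of Bayati, Gamarnik and Tetali~\cite{BGT}.
Issa~\cite{Issa} and Bates and Sohn~\cite{BS} proved related comparisons between Gaussian spin glasses with one and with several species.
The idea of replacing a forbidden colour by a few random edges goes back to Achlioptas and Friedgut~\cite{AF}.

\section{Proof strategy}

We look for small trees in $\G^*$ that can be rewired without affecting the modes.
The rewiring will change the length of a path between two other vertices, so it does affect the posterior.
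MAP therefore discards some information.
We show that the discarded information is worth as much as a constant fraction of the edges.
Throughout, $n$ is sufficiently large.

\subsection{The posterior}
Put
\[
\lambda=-\frac{1-\eul^{-\beta}}{q-1+\eul^{-\beta}}\in(-1,0),\qquad\phi(s,t)=q\one\{s=t\}-1,\qquad\psi=1+\lambda\phi>0.
\]
Then $uv$ is an edge with probability $d\psi(\SIGMA^*_u,\SIGMA^*_v)/n$.
The matrix $\phi$ is positive semidefinite, and
\begin{equation}\label{eqphi}
\sum_{t\in[q]}\phi(s,t)=0,\qquad\frac1q\sum_{t\in[q]}\phi(s,t)\phi(t,s')=\phi(s,s').
\end{equation}
Let $\Min(G,\sigma)$ be the number of monochromatic edges of $G$, and let $\Nin(\sigma)=\sum_s\binom{|\sigma^{-1}(s)|}2$.
Bayes' formula shows that, up to a term independent of $\sigma$, $\log\pr[\SIGMA^*=\sigma\mid\G^*=G]$ equals
\begin{equation}\label{eqPhi}
\Phi_G(\sigma)=-\beta_n\Min(G,\sigma)+\gamma_n\Nin(\sigma),\quad\mbox{where}\quad\gamma_n=\log\frac{n-\din}{n-\dout}\sim\frac{q|\lambda|d}n,\quad\beta_n=\beta+\gamma_n.
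\end{equation}
Note that $\gamma_n>0$.
Standard moment calculations show that w.h.p.\ each community has $(1+o(1))n/q$ vertices, of which a fraction $\eul^{-d}+o(1)$ is isolated in $\G^*$.

\begin{fact}\label{fact_gap}
\begin{enumerate}
\item[(i)] If $G$ has $I\geq1$ isolated vertices, then in every mode one colour class exceeds each of the others by at least $I$ vertices.
\item[(ii)] W.h.p.\ every $\sigma$ with class sizes $n/q+o(n)$ has $L_{\G^*}(\sigma)=\Omega(1)$.
\end{enumerate}
\end{fact}
\begin{proof}
Let $n_s$ denote the class sizes.
Moving a vertex from class $s$ to class $t$ changes $\Nin$ by $n_t-n_s+1$.
Hence a mode has a unique largest class, say class $1$, and it contains all isolated vertices.
Exchanging the colours $1$ and $s$ on the non-isolated vertices preserves $\Min$ and changes $\Nin$ by $I(I+n_s-n_1)$.
This change cannot be positive, which proves (i).

For (ii), choose a colour that $\sigma$ uses on at most half of the isolated vertices, and give it to all of them.
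This preserves $\Min$ and increases $\Nin=\frac12\sum_s(n_s-n/q)^2+\mathrm{const}$ by $\Omega(n^2)$.
\end{proof}

\subsection{Switches}
Split the vertex set into $S=\{1,\ldots,\lfloor n/2\rfloor\}$ and $U=V_n\setminus S$.

\begin{definition}
A {\em pattern} is a pair of trees $T_1,T_2$ on a common vertex set with two distinguished vertices $w,w'$, the {\em ports}, such that
\begin{enumerate}
\item[(P1)] the distances between the ports in $T_1$ and in $T_2$ differ;
\item[(P2)] $T_1$ and $T_2$ have the same automorphisms fixing both ports.
\end{enumerate}
A {\em switch} of a graph $G$ on $V_n$ is a component of $G[S]$ of the form $\iota(T_i)$, where $\iota$ is an injection with $\iota(w)<\iota(w')$, such that $\iota(w)$ and $\iota(w')$ each have exactly one neighbour in $U$ and the other vertices of the component have none.
These two neighbours, which may coincide, are the {\em terminals}, and $i$ is the {\em state}.
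To {\em flip} the switch is to replace $\iota(T_i)$ by $\iota(T_{3-i})$.
\end{definition}

By (P1) the state is well defined, and by (P2) a flip is a well-defined involution.
Flips commute.
They preserve the vertex sets of all switches, the number of edges and the set of isolated vertices.
We order the switches by their least vertices.

Call a map $f$ from graphs on $V_n$ to colourings {\em blind} if flipping any one switch changes $f(G)$ at most by permuting the colours among the vertices of that switch.

\subsection{What the modes do not see}
The next two propositions are deterministic, and are proved in Section~\ref{sec_comb}.
The first uses the imbalance from Fact~\ref{fact_gap} to fix the colours of some vertices of a switch.

\begin{proposition}\label{prop_star}
For all $q,\beta$ there is a pattern with the following property for all $d\in[d_*,2d_*]$.
If $G$ has at least $\eul^{-2d_*}n/2$ isolated vertices and $G'$ arises from $G$ by a flip, then $\cM(G)=\cM(G')$.
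\end{proposition}

\begin{proposition}\label{prop_path}
For every $q$ there is a pattern with the following property.
For each profile $\nu$ there is a blind map $f_\nu$ such that, for all $G$, the colouring $f_\nu(G)$ minimises $\Min(G,\,\cdot\,)$ among the colourings with profile $\nu$.
\end{proposition}

\subsection{The cost of blindness}\label{sec_cost}
Fix a pattern.
We enlarge the model as follows.
Under $\pr=\pr_{a,b,\eta}$ the ground truth is uniform, and given $\SIGMA^*$ we draw two independent graphs $\G,\HH$ with independent edges.
The pair $uv$ is an edge with probability $r_{uv}\psi(\SIGMA^*_u,\SIGMA^*_v)$.
For $\G$ the {\em rate} $r_{uv}$ is $a/n$ if $u,v\in U$ and $b/n$ otherwise.
For $\HH$ it is $\eta/n$.
If $a=b=d$, then $\G$ is the SBM, and $\HH$ will serve as a test sample.
The {\em null model} $\qr=\qr_{a,b,\eta}$ is defined in the same way with $\psi$ replaced by $1$.

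A switch of $\G$ is {\em free} if no edge of $\HH$ meets it.
Obtain the observation $O_j$ from $(\G,\HH)$ by flipping each of the first $j$ free switches independently with probability $1/2$ (all free switches, if there are fewer than $j$).
Under $\qr$ the law of $O_j$ does not depend on $j$.
Let $D(a,b,\eta,j)$ be the relative entropy of the law of $O_j$ under $\pr$ with respect to its law under $\qr$.
By the data processing inequality, $D$ is non-increasing in $j$.

\begin{proposition}\label{prop_quiet}
For all $q,\beta$ and every pattern there exists $\eps>0$ such that for each $0<d<d_*+\eps$ there is $\eta>0$ with $D(d,d,\eta,n)=o(n)$.
\end{proposition}

This is the main step, and its proof is in Section~\ref{sec_quiet}.
To turn it into a statement about estimators, let $\rho_{st}(\tau)=|\{v:\SIGMA^*_v=s,\ \tau_v=t\}|/n$ and put
\[
x_{st}(\tau)=\rho_{st}(\tau)-\frac1q\sum_{s'}\rho_{s't}(\tau),\qquad\ov(\tau)=\sum_{s,t}x_{st}(\tau)^2.
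\]
Expanding the definitions and using Cauchy--Schwarz gives
\begin{equation}\label{eqov}
\sum_{u,v\in V_n}\one\{\tau_u=\tau_v\}\phi(\SIGMA^*_u,\SIGMA^*_v)=qn^2\ov(\tau),\qquad
\agree(\tau)=\frac q{q-1}\max_{\kappa\in\mathbb S_q}\sum_tx_{\kappa(t)t}(\tau)\leq2\sqrt{q\,\ov(\tau)}.
\end{equation}

\begin{corollary}\label{cor_blind}
Let $\eps$ be as in Proposition~\ref{prop_quiet} and let $0<d<d_*+\eps$.
If $\mathcal F$ is a family of $\exp(o(n))$ blind maps, then $\max_{f\in\mathcal F}\agree(f(\G^*))=o(1)$ w.h.p.
\end{corollary}
\begin{proof}
Take $a=b=d$ and $\eta$ from Proposition~\ref{prop_quiet}.
Fix $\zeta>0$ and define
\[
Y_f=\Min(\HH,f(\G))-\frac\eta n\Nin(f(\G)),\qquad\mathcal A=\Big\{\max_{f\in\mathcal F}|Y_f|>\zeta n\Big\}.
\]
Flipping a free switch only permutes colours among vertices that are isolated in $\HH$.
So it preserves each $Y_f$, and $\mathcal A$ is determined by $O_n$.

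In both models, given $\SIGMA^*$ and $\G$, the variable $\Min(\HH,f(\G))$ is a sum of independent indicators with mean $O(n)$.
By the Chernoff bound and the union bound, with probability $1-\exp(-\Omega(n))$ all $Y_f$ lie within $\zeta n$ of their conditional means.
Under $\qr$ these means vanish, so $\qr[\mathcal A]\leq\exp(-\Omega(n))$.
The data processing inequality now yields
\[
\pr[\mathcal A]\leq\frac{D(d,d,\eta,n)+\log2}{\log(1/\qr[\mathcal A])}=o(1).
\]
Under $\pr$ the conditional mean of $Y_f$ is $\frac12\eta\lambda qn\,\ov(f(\G))+O(1)$, by~\eqref{eqov}.
Hence $\max_f\ov(f(\G))\leq4\zeta/(\eta|\lambda|q)+o(1)$ w.h.p.
Since $\zeta$ is arbitrary, \eqref{eqov} completes the proof.
\end{proof}

\subsection{Proper colourings}
Theorem~\ref{thm_col} needs a separate argument.
For a colouring $\tau$ of a subset of $V_n$ let
\[
\dev(\tau)=\max_{s,t}\Big|\,|\{v:\SIGMA^*_v=s,\ \tau_v=t\}|-|\SIGMA^{*\,-1}(s)|/q\,\Big|.
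\]
A graph on a subset of $V_n$ is {\em $r$-good} if it has a proper $q$-colouring $\tau$ with $\dev(\tau)\leq r$.

\begin{proposition}\label{prop_good}
Under the assumptions of Theorem~\ref{thm_col}, for any integers $\omega=\omega(n)\to\infty$ the graph $\G^*$ is $\omega$-good w.h.p.
\end{proposition}

In Section~\ref{sec_good} we prove this by interpolating between $\G^*$ and a disjoint union of Erd\H os--R\'enyi graphs.
The theorems are then deduced in Section~\ref{sec_main}.

\section{Proofs of Propositions~\ref{prop_star} and~\ref{prop_path}}\label{sec_comb}

\begin{proof}[Proof of Proposition~\ref{prop_star}]
The pattern has three {\em heavy} vertices $w,w',z$ and two {\em light} vertices $y,y'$.
Each heavy vertex carries $\Delta\geq2$ leaves, where $\Delta$ is a large constant.
Apart from the leaves, $T_1$ is the path $w\,y\,w'\,y'\,z$ and $T_2$ is the path $w\,y\,z\,y'\,w'$.
The ports have distances $2$ and $4$.
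In both trees the automorphisms fixing the ports are the permutations of the leaves at each heavy vertex.
So this is a pattern, and a flip exchanges the edges $yw'$ and $yz$.

Suppose that $G$ has $I\geq\eul^{-2d_*}n/2$ isolated vertices.
Let $\sigma$ be a mode whose largest class has colour $1$.
We claim that in every switch the light vertices have colour $1$ and the heavy vertices do not.

Assume that a heavy vertex $v$ has colour $1$.
First give colour $1$ to all its leaves, and then give colour $2$ to $v$.
By Fact~\ref{fact_gap}(i), each leaf whose colour changes increases $\Nin$ by at least $I$.
Each leaf that already had colour $1$ loses a monochromatic edge.
Recolouring $v$ lowers $\Nin$ by at most $n$, and $v$ has at most three neighbours besides its leaves.
So $\Phi_G$ increases by at least
\[
\Delta\min\{\beta_n,\gamma_nI\}-\gamma_nn-3\beta_n.
\]
By~\eqref{eqPhi}, we can choose $\Delta=\Delta(q,\beta)$ so that this is positive for all $d\in[d_*,2d_*]$, a contradiction.

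Thus no neighbour of a light vertex has colour $1$.
If a light vertex had a colour other than $1$, recolouring it with $1$ would increase $\Nin$ without increasing $\Min$.
This proves the claim.

By the claim, both $yw'$ and $yz$ are bichromatic under $\sigma$, so $\Phi_{G'}(\sigma)=\Phi_G(\sigma)$.
As $G'$ has the same isolated vertices, the same identity holds for every mode of $G'$.
Hence $\max\Phi_G=\max\Phi_{G'}$ and $\cM(G)=\cM(G')$.
\end{proof}

For the second proposition, define the {\em cost} of a sequence of colours as the number of consecutive pairs of equal entries.
Its {\em inner} entries are all but the first and the last.

\begin{lemma}\label{lem_move}
Take two sequences over $[q]$, with $q^2+2$ and $q^2$ inner entries respectively.
The inner entries can be rearranged so that the first sequence has $q^2$ of them, the second has $q^2+2$, and the total cost does not increase.
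\end{lemma}
\begin{proof}
Write the first sequence as $s_0,\ldots,s_{q^2+3}$.
By the pigeonhole principle there are $1\leq i<j\leq q^2+1$ with $(s_i,s_{i+1})=(s_j,s_{j+1})$.
Call this pair $(x,y)$.
The segment $s_{i+1},\ldots,s_{j+1}$ begins and ends with $y$, so reversing it preserves the cost.
After the reversal, positions $i,i+1,i+2$ hold $x,y,x$.
Deleting the last two of these entries lowers the cost by $2\cdot\one\{x=y\}$.

Now insert $x$ and $y$ between the first two entries $s,t$ of the second sequence.
If $x=y$, the cost grows by $1+\one\{s=x\}+\one\{t=x\}-\one\{s=t\}\leq2$.
If $x\neq y$ and $s=t$, then $s,x,y,t$ has cost at most one, which is the cost of $s,t$.
If $x\neq y$ and $s\neq t$, then $s,x,y,t$ has cost zero unless $s=x$ or $t=y$, and in those cases $s,y,x,t$ has cost zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_path}]
Let $T_1,T_2$ be paths on the same $2q^2+5$ vertices, both running from $w$ through $w'$ to a vertex $z$.
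In $T_1$ there are $q^2$ vertices strictly between $w$ and $w'$, and $q^2+2$ strictly between $w'$ and $z$.
In $T_2$ the two numbers are exchanged.
Only the identity fixes the ports, so this is a pattern.
By Lemma~\ref{lem_move}, whenever a switch is flipped we can permute the colours inside it, keeping those of $w,w',z$, so that $\Min$ does not increase.
Since flips are involutions, the minimum of $\Min$ over the colourings with profile $\nu$ is invariant under flips.

In each class of graphs connected by flips, fix a graph $G_0$ and an optimal colouring $\sigma_0$ of $G_0$ with profile $\nu$.
For each switch of $G_0$ fix a permutation as above.
For $G$ in the class, obtain $f_\nu(G)$ from $\sigma_0$ by applying these permutations at the switches where $G$ differs from $G_0$.
Then $f_\nu$ is blind.
Distinct switches are disjoint and non-adjacent, so $\Min(G,f_\nu(G))\leq\Min(G_0,\sigma_0)$.
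Hence $f_\nu(G)$ is optimal.
\end{proof}

\section{Proof of Proposition~\ref{prop_quiet}}\label{sec_quiet}

We compare the effect of each of the four parameters on $D$ with one quantity.
For $W\in\{U,V_n\}$ let
\[
m_{uv}=\ex[\phi(\SIGMA^*_u,\SIGMA^*_v)\mid O_j],\qquad R_W=R_W(a,b,\eta,j)=|W|^{-2}\sum_{u,v\in W}\ex[m_{uv}^2].
\]
The constants $c,C>0$ may change from line to line.
They and the implicit constants depend only on $q,\beta$ and the pattern.
Unless stated otherwise, estimates are uniform in $j$ and in
\[
(a,b,\eta)\in\mathcal R=[d_*/2,2d_*]^2\times[0,1].
\]
Write $\kl(p\|p')$ for the relative entropy of two Bernoulli distributions.

\begin{lemma}\label{lem_deriv}
For $a,b\in(0,2d_*]$ and all $j$ we have $cnR_U-O(1)\leq\partial_aD\leq CnR_U+O(1)$.
For $j=0$ we also have $\partial_bD\leq CnR_{V_n}+O(1)$ and, if $\eta>0$, $\partial_\eta D\leq CnR_{V_n}+O(1)$.
\end{lemma}
\begin{proof}
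We differentiate with respect to the rate $r=O(1/n)$ of a single pair $uv$ in one of the two graphs.
If $j>0$, we only consider pairs inside $U$ in $\G$, which play no part in the flips.
Let $X$ indicate the presence of the edge, and let $O'$ be the rest of $O_j$.
Then $X$ and $O'$ are independent under $\qr$, and independent given $\SIGMA^*$ under $\pr$.
Put $m'=\ex[\phi(\SIGMA^*_u,\SIGMA^*_v)\mid O']$ and $y=1+\lambda m'$.
By the chain rule, $D$ is the sum of $\ex[\kl(ry\|r)]$ and a term that does not depend on $r$.
The law of $y$ does not depend on $r$ either, and
\[
\partial_r\kl(ry\|r)=y\log y-y+1+O(r).
\]
Since $\min\psi\leq y\leq\max\psi$, the expression $y\log y-y+1$ lies between $cm'^2$ and $Cm'^2$.
Moreover $\ex|m'-m_{uv}|=O(1/n)$, because $\pr[X=1\mid O']=O(1/n)$.
Now sum over the relevant pairs, noting that each rate is $1/n$ times the corresponding parameter.
\end{proof}

\begin{lemma}\label{lem_base}
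If $0<d<d_*$, then $D(d,d,0,0)=o(n)$.
\end{lemma}
\begin{proof}
Consider the SBM of degree $t\leq d$, and let $\tau$ be a sample from its posterior.
By the definition of $d_*$ we have $\agree(\tau)\to0$ in probability.
We claim that $\ov(\tau)\to0$ in probability, too.
Consider any sequence of outcomes along which the communities are asymptotically equal in size and $\agree(\tau)\to0$, and let $x$ be a limit point of the matrices $x(\tau)$.
Its rows and columns sum to zero, and by~\eqref{eqov} its inner product with every permutation matrix is at most zero.
By Birkhoff's theorem the same is true of its inner product with the doubly stochastic matrix $(1/q+hx_{ss'})_{s,s'}$, where $h>0$ is small.
So $x=0$, which proves the claim.

Since $\sum_{u,v}\phi(\SIGMA^*_u,\SIGMA^*_v)\geq0$, we get from~\eqref{eqov} that
\[
R_{V_n}(t,t,0,0)=n^{-2}\sum_{u,v}\ex[\phi(\SIGMA^*_u,\SIGMA^*_v)\phi(\tau_u,\tau_v)]\leq q^2\ex[\ov(\tau)]=o(1).
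\]
Lemma~\ref{lem_deriv} and $R_U\leq4R_{V_n}$ give $\frac{\mathrm d}{\mathrm dt}D(t,t,0,0)\leq CnR_{V_n}+O(1)$.
Integrate from $0$ to $d$ and apply dominated convergence.
\end{proof}

To control the information carried by non-edges, define
\[
\delta(\sigma)=\frac1n\Big(1+\max_{s\in[q],\,W\in\{S,U\}}\big|\,|W\cap\sigma^{-1}(s)|-|W|/q\,\big|\Big).
\]
Then $\delta$ is bounded and $\ex[\delta(\SIGMA^*)]=o(1)$.
Changing $O(1)$ colours changes $\delta$ by at most a constant factor.

\begin{fact}\label{fact_local}
Let $Q$ be a set of $O(1)$ vertices and let $E$ be a set of $O(1)$ pairs meeting $Q$.
Let $\mathcal X$ be the event that $E$ is the set of edges of $\G$ meeting $Q$ and that no edge of $\HH$ meets $Q$.
Then
\[
\pr[\mathcal X\mid\SIGMA^*=\sigma]=\qr[\mathcal X]\,\eul^{O(\delta(\sigma))}\prod_{uv\in E}\psi(\sigma_u,\sigma_v).
\]
\end{fact}
\begin{proof}
The edges in $E$ account for the product.
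The non-edges contribute $\exp(-\sum r_{uv}\psi(\sigma_u,\sigma_v)+O(1/n))$, where the sum ranges over the pairs meeting $Q$ in both graphs.
By~\eqref{eqphi} we have $\sum_{v\in W}\psi(s,\sigma_v)=|W|+O(n\delta(\sigma))$ for all $s$ and $W\in\{S,U\}$.
So the exponent differs from its value under $\qr$ by $O(\delta(\sigma))$.
\end{proof}

Leaves allow us to bound the correlations on all of $V_n$ by those on $U$.

\begin{lemma}\label{lem_leaf}
For $j=0$ we have $R_{V_n}\leq CR_U+o(1)$.
\end{lemma}
\begin{proof}
Fix distinct $u,v\in U$.
Let $o$ be an outcome of $(\G,\HH)$ in which $u$ and $v$ are isolated in both graphs.
For $x,y\in V_n\setminus\{u,v\}$, obtain $o'$ from $o$ by adding the edges $ux$ and $vy$ to $\G$.
Put $\kappa=\qr[o']/\qr[o]=\Theta(n^{-2})$ and $\bar\delta=\ex[\delta(\SIGMA^*)\mid o]$.
By~\eqref{eqphi},
\[
q^{-2}\sum_{s,t}\phi(s,t)\psi(s,\sigma_x)\psi(t,\sigma_y)=\lambda^2\phi(\sigma_x,\sigma_y).
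\]
Apply Fact~\ref{fact_local} with $Q=\{u,v\}$ to both $o$ and $o'$, and sum over the colours.
This gives
\[
\pr[o']\leq C\kappa\,\pr[o],\qquad\pr[o']\,m_{uv}(o')=\kappa\,\pr[o]\big(\lambda^2m_{xy}(o)+O(\bar\delta)\big).
\]
Hence $\pr[o']\,m_{uv}(o')^2\geq cn^{-2}\pr[o](m_{xy}(o)^2-O(\bar\delta))$.
The map $(o,x,y)\mapsto o'$ is injective, so
\[
\ex[m_{uv}^2]\geq c\,\ex\Big[\one\{u,v\mbox{ isolated}\}\,n^{-2}\sum_{x,y\in V_n}m_{xy}^2\Big]-o(1).
\]
Finally, average over $u,v$ and use that w.h.p.\ at least $cn$ vertices of $U$ are isolated in both graphs.
\end{proof}

The next lemma shows that the state of one switch is worth a constant number of edges.

\begin{lemma}\label{lem_switch}
There exists $\mu>0$ such that for all $0\leq j<\mu n$,
\[
D(a,b,\eta,j)-D(a,b,\eta,j+1)\geq cR_U(a,b,\eta,j)-o(1).
\]
\end{lemma}
\begin{proof}
Suppose the pattern has $h$ vertices.
There are $\Theta(n^{h+2})$ ways to place a switch and its terminals, and each placement requires $h+1$ edges.
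Distinct switches are disjoint, so Fact~\ref{fact_local} and Chebyshev's inequality show that w.h.p.\ there are more than $\mu n+1$ free switches, for some $\mu>0$.
Thus the event $\mathcal E$ that there are more than $j$ free switches has probability $1-o(1)$.

On $\mathcal E$, let $Q$ be the vertex set of the $(j+1)$-th free switch, let $X\in U^2$ be its pair of terminals, and let $Z\in\{1,2\}$ be its state.
Let $O'$ consist of $O_j$ with the edges meeting $Q$ deleted, together with the two ports and the two trees $\iota(T_1),\iota(T_2)$ on $Q$.
Then $O_j$ is equivalent to $(O',X,Z)$.
Given $O'$, all values of $(X,Z)$ can occur, and they are equally likely under $\qr$.
Passing to $O_{j+1}$ replaces $Z$ by an independent fair coin.
Put $g(x,z)=2|U|^2\,\pr[X=x,Z=z\mid O']$.
The chain rule and Pinsker's inequality give
\begin{align}
D(a,b,\eta,j)-D(a,b,\eta,j+1)&=\ex\big[\one_{\mathcal E}\kl\big(\pr[Z=1\mid O',X]\,\|\,1/2\big)\big]\nonumber\\
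&\geq\ex\Big[\frac{\one_{\mathcal E}}{4|U|^2}\sum_{x\in U^2}\frac{(g(x,1)-g(x,2))^2}{g(x,1)+g(x,2)}\Big].\label{eqpinsker}
\end{align}

To compute $g$, note that the flips of the first $j$ free switches do not involve pairs meeting $Q$.
By Fact~\ref{fact_local}, the joint probability of $(\SIGMA^*,O',X,Z)=(\sigma,o',x,z)$ is therefore the product of three factors:
a function of $o'$ and $\sigma_{V_n\setminus Q}$, a factor $\eul^{O(\delta(\sigma))}$, and the weights $\psi$ of the edges meeting $Q$.
Let $k_z$ be two plus the distance between the ports in $T_z$.
By~\eqref{eqphi}, averaging the last factor over $\sigma_Q$ yields $1+\lambda^{k_z}\phi(\sigma_{x_1},\sigma_{x_2})$.
The average of this expression over $x\in U^2$ is $1+O(\delta(\sigma))$.
Consequently,
\begin{equation}\label{eqcond}
2|U|^2\,\pr\big[X=x,Z=z\mid O',\SIGMA^*_{V_n\setminus Q}\big]=\big(1+\lambda^{k_z}\phi(\SIGMA^*_{x_1},\SIGMA^*_{x_2})\big)\,\eul^{O(\delta(\SIGMA^*))}.
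\end{equation}
In particular, the left side lies between two positive constants.

Let $m'_{uv}=\ex[\phi(\SIGMA^*_u,\SIGMA^*_v)\mid O']$.
Taking the expectation of~\eqref{eqcond} given $O'$ shows that $g\leq C$ and
\[
g(x,1)-g(x,2)=(\lambda^{k_1}-\lambda^{k_2})\,m'_{x_1x_2}+O\big(\ex[\delta(\SIGMA^*)\mid O']\big).
\]
By (P1) we have $\lambda^{k_1}\neq\lambda^{k_2}$.
So~\eqref{eqpinsker} is at least $c\,\ex[\one_{\mathcal E}|U|^{-2}\sum_{u,v\in U}m_{uv}'^2]-o(1)$.

It remains to replace $m'$ by $m$.
Let $\pi$ and $\pi'$ be the conditional laws of $\SIGMA^*_U$ given $O_j$ and given $O'$.
By~\eqref{eqcond} and Bayes' formula, $\pi\leq C\pi'$.
The function $\Gamma(\sigma,\tau)=\sum_{u,v\in U}\phi(\sigma_u,\sigma_v)\phi(\tau_u,\tau_v)$ is non-negative, because it is the inner product of two positive semidefinite matrices.
Therefore
\[
\sum_{u,v\in U}m_{uv}^2=\sum_{\sigma,\tau}\pi(\sigma)\pi(\tau)\Gamma(\sigma,\tau)\leq C^2\sum_{\sigma,\tau}\pi'(\sigma)\pi'(\tau)\Gamma(\sigma,\tau)=C^2\sum_{u,v\in U}m_{uv}'^2.
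\]
Since $\pr[\mathcal E]=1-o(1)$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor_trade}
There exists $\eps_0>0$ with the following property.
If $(a,b,\eta),(a',b,\eta)\in\mathcal R$ and $0\leq a'-a\leq\eps_0$, then $D(a',b,\eta,n)\leq D(a,b,\eta,0)+o(n)$.
\end{corollary}
\begin{proof}
Deleting edges of $\G$ inside $U$ at random lowers $a$ and commutes with the flips.
So $R_U$ is non-decreasing in $a$, by Jensen's inequality.
Let $M=\lfloor\mu n\rfloor$ and $a_j=a+j(a'-a)/M$.
Suppress $b$ and $\eta$ from the notation.
For $j<M$, Lemmas~\ref{lem_deriv} and~\ref{lem_switch} give
\begin{align*}
D(a_{j+1},j)-D(a_j,j)&\leq\frac{Cn\eps_0}M\,R_U(a_{j+1},j)+o(1),\\
D(a_{j+1},j+1)-D(a_{j+1},j)&\leq-cR_U(a_{j+1},j)+o(1).
\end{align*}
For small $\eps_0$ the sum of the right sides is at most $o(1)$.
Sum over $j<M$ and use $D(a',n)\leq D(a',M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_quiet}]
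By Lemmas~\ref{lem_deriv} and~\ref{lem_leaf} there is a constant $K\geq1$ such that, for $j=0$ and $\eta>0$,
\[
-K\partial_aD+\partial_bD+\partial_\eta D\leq o(n)\qquad\mbox{on }\mathcal R.
\]
Put $\eps=\min\{1,\eps_0,d_*/2\}/(K+1)$.
If $d_*-\eps\leq d_0<d_*$ and $0\leq t\leq\eps$, then $(d_0-Kt,d_0+t,t)\in\mathcal R$.
Integrating over $t$ and applying Lemma~\ref{lem_base}, we obtain
\begin{equation}\label{eqline}
D(d_0-Kt,d_0+t,t,0)=o(n).
\end{equation}

For $d_*\leq d<d_*+\eps$, take $d_0=d-\eps$ and $t=\eps$.
Then $D(d-(K+1)\eps,d,\eps,0)=o(n)$, and Corollary~\ref{cor_trade} yields $D(d,d,\eps,n)=o(n)$.
For $d<d_*$, choose $d_0$ and $t>0$ as above with $d_0-Kt\geq d$.
Deleting edges at random cannot increase the relative entropy, so~\eqref{eqline} implies $D(d,d,t,n)\leq D(d,d,t,0)=o(n)$.
\end{proof}

\section{Proof of Proposition~\ref{prop_good}}\label{sec_good}

In this section we condition on $\SIGMA^*$ and assume that all communities have size $(1+o(1))n/q$.
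Constants may now depend on $d$.

\begin{fact}\label{fact_tv}
Consider two random graphs on at most $n$ vertices with independent edges.
Suppose that for every pair the two edge probabilities are both zero, or are both $\Theta(1/n)$ and differ by $O(n^{-2})$.
Then the total variation distance of the graphs is $o(1)$.
\end{fact}
\begin{proof}
Each pair contributes $O(n^{-3})$ to the relative entropy.
\end{proof}

Fix an integer $\ell>32q^6\eul^{2d}$ and partition $V_n$ into $\ell$ {\em blocks} whose sizes differ by at most one.
For $\theta\in[0,1]$ let $\G_\theta$ contain each pair $uv$ independently with probability $1-\exp(-dW_\theta(u,v)/n)$, where
\[
W_\theta(u,v)=(1-\theta)\psi(\SIGMA^*_u,\SIGMA^*_v)+\theta\ell\,\one\{u,v\mbox{ lie in the same block}\}.
\]
Let $F(\theta,r)$ be the probability that $\G_\theta$ is $r$-good.
By Fact~\ref{fact_tv} it suffices to prove $F(0,\omega)=1-o(1)$.

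\begin{lemma}\label{lem_end}
We have $F(1,1)=1-o(1)$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact_tv}, $\G_1$ is close in total variation to a disjoint union of $\ell$ Erd\H os--R\'enyi graphs of average degree $d$.
So w.h.p.\ it has a proper $q$-colouring.
Also, w.h.p.\ each community contains at least $\eul^{-d}n/(2q)$ isolated vertices.
Fix such a graph and colouring, and permute the colours in each block independently and uniformly.
The number of non-isolated vertices of community $s$ with colour $t$ then has mean at most $|\SIGMA^{*\,-1}(s)|/q-\eul^{-d}n/(2q^2)$ and variance at most $2n^2/\ell$.
By Chebyshev's inequality and the choice of $\ell$, with positive probability all $q^2$ of these numbers are at most $\lfloor|\SIGMA^{*\,-1}(s)|/q\rfloor$.
We can then colour the isolated vertices so that $\dev\leq1$.
\end{proof}

If $\G_\theta$ is $r$-good, write $u\sim v$ if $\tau_u=\tau_v$ for all proper colourings $\tau$ with $\dev(\tau)\leq r$.
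This is an equivalence relation.
Call a vertex {\em tied} if its class has at least two elements.
Let $N_{\theta,r}$ be the number of tied vertices, with $N_{\theta,r}=0$ if $\G_\theta$ is not $r$-good.

\begin{lemma}\label{lem_russo}
We have $\partial_\theta F(\theta,r)\leq\frac{d\ell}{2n}\ex[N_{\theta,r}]$.
\end{lemma}
\begin{proof}
Consider the matrix $A=W_1-W_0$, with entries
\[
A_{uv}=\big(\ell\,\one\{u,v\mbox{ lie in the same block}\}-1\big)+|\lambda|\phi(\SIGMA^*_u,\SIGMA^*_v).
\]
Both summands are positive semidefinite, the first by Cauchy--Schwarz.
Moreover, $A_{uu}\leq\ell$.
Adding an edge $uv$ to an $r$-good graph destroys this property if and only if $u\sim v$.
The edge probability $p_{uv}$ satisfies $\partial_\theta p_{uv}=dA_{uv}(1-p_{uv})/n$.
So Russo's formula gives
\[
\partial_\theta F(\theta,r)=-\frac dn\,\ex\Big[\one\{\G_\theta\mbox{ is $r$-good}\}\sum_{u<v,\ u\sim v}A_{uv}\Big].
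\]
A singleton class contributes nothing to the inner sum.
Any other class $B$ contributes $\frac12\sum_{u,v\in B}A_{uv}-\frac12\sum_{u\in B}A_{uu}\geq-\ell|B|/2$.
\end{proof}

It remains to show that few vertices are tied.
For this we use a version of the argument from~\cite{AF}.

\begin{lemma}\label{lem_replace}
For all $C,\xi>0$ there exists $J$ such that the following holds for large $m$.
Let $\mathcal C$ be a set of $q$-colourings of a set of size $m$.
Let $Z$ contain each element independently with probability at most $C/m$.
Then
\[
\pr[\mbox{some $\tau\in\mathcal C$ avoids colour $1$ on $Z$}]\geq\pr[\mbox{some $\tau\in\mathcal C$ is proper on $\G(m,J/m^2)$}]-2\xi.
\]
\end{lemma}
\begin{proof}
For a large constant $k$ we can couple $Z$ with independent uniform elements $z_1,\ldots,z_k$ so that $Z\subseteq\{z_1,\ldots,z_k\}$ with probability at least $1-\xi$.
We replace the constraints $\tau(z_i)\neq1$, one at a time, by the constraints that $\tau$ is proper on $\Gamma_i$.
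Here the $\Gamma_i$ are independent copies of $\G(m,J'/m^2)$ and $J'$ is a large constant.

At step $i$, condition on the other $k-1$ constraints.
We may assume that the set $\mathcal C'$ of members of $\mathcal C$ satisfying them is non-empty.
Let $Y$ be the set of elements that have colour $1$ in every member of $\mathcal C'$.
The constraint $\tau(z_i)\neq1$ eliminates all of $\mathcal C'$ with probability $|Y|/m$.
If $|Y|/m>\xi/k$, then with probability at least $1-\xi/k$ the graph $\Gamma_i$ has an edge inside $Y$, which also eliminates all of $\mathcal C'$.
In either case, the replacement raises the probability that some colouring survives by at most $\xi/k$.
Finally, $\bigcup_i\Gamma_i$ can be coupled as a subgraph of $\G(m,kJ'/m^2)$.
\end{proof}

\begin{lemma}\label{lem_tied}
For each fixed $\theta\in[0,1)$ we have $\sum_{r=1}^\omega\ex[N_{\theta,r}]=o(\omega n)$.
\end{lemma}
\begin{proof}
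Fix $\xi>0$ and a vertex $v$, and let $B$ consist of $v$ and its set of neighbours $\partial v$.
There is a constant $K$, independent of $v$, such that with probability at least $1-\xi$ we have $|B|\leq K$ and $\partial v$ is an independent set.
Condition on such a set $B$.
Let $Z$ be the set of vertices outside $B$ with a neighbour in $B$.
Then $Z$ and $\G_\theta-B$ are independent, and $Z$ contains each vertex independently with probability $O(1/n)$.
Let $F_B(r)$ be the probability that $\G_\theta-B$ is $r$-good.

If $v$ is tied, then $\G_\theta$ is $r$-good, so $\G_\theta-B$ is $(r+K)$-good.
On the other hand, suppose that $\G_\theta-B$ has a proper colouring with $\dev\leq r-K$ that avoids colour $1$ on $Z$.
Give colour $1$ to $\partial v$, and give $v$ either colour $2$ or colour $3$.
We obtain two proper colourings with $\dev\leq r$ that differ only at $v$, so $v$ is not tied.

By Lemma~\ref{lem_replace}, such a colouring exists with probability at least $F_B(r-K)-2\xi-o(1)$.
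Here we use that all edge probabilities of $\G_\theta$ are $\Theta(1/n)$, so that by Fact~\ref{fact_tv} the additional edges from that lemma change the law of $\G_\theta-B$ by $o(1)$ only.
Hence the conditional probability that $v$ is tied is at most
\[
F_B(r+K)-F_B(r-K)+2\xi+o(1).
\]
The sum of the differences over $r=1,\ldots,\omega$ is at most $2K$.
Averaging over $B$ and $v$, we get
\[
\frac1{\omega n}\sum_{r=1}^\omega\ex[N_{\theta,r}]\leq\frac{2K}\omega+3\xi+o(1).
\]
As $\omega\to\infty$ and $\xi$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_good}]
The function $F$ is non-decreasing in $r$.
So Lemma~\ref{lem_russo} yields
\[
F(0,\omega)\geq\frac1\omega\sum_{r=1}^\omega F(0,r)\geq F(1,1)-\frac{d\ell}2\int_0^1\frac1{\omega n}\sum_{r=1}^\omega\ex[N_{\theta,r}]\,\mathrm d\theta.
\]
The integrand is at most one.
By Lemmas~\ref{lem_end} and~\ref{lem_tied} and dominated convergence, the right side is $1-o(1)$.
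\end{proof}

\section{Proofs of the main results}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Take the pattern from Proposition~\ref{prop_star} and the corresponding $\eps\leq d_*$ from Proposition~\ref{prop_quiet}.
For $d<d_*$ the first assertion holds by the definition of $d_*$, so let $d_*\leq d<d_*+\eps$.
For each $n$ we can fix the internal randomness of the estimator without lowering its expected agreement.
We may thus assume that $\hat\sigma=h(\cM(\G^*))$ for a deterministic map $h$.

Let $f(G)=h(\cM(G))$ if $G$ has at least $\eul^{-2d_*}n/2$ isolated vertices, and let $f(G)$ be a fixed colouring otherwise.
By Proposition~\ref{prop_star}, $f$ is invariant under flips, and hence blind.
Since $f(\G^*)=\hat\sigma$ w.h.p., Corollary~\ref{cor_blind} shows that $\agree(\hat\sigma)=o(1)$ w.h.p.
The bound $L_{\G^*}(\SIGMA^*)=\Omega(1)$ follows from Fact~\ref{fact_gap}(ii).
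\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_profile}]
Let $\hat\sigma_\nu=f_\nu(\G^*)$, with $f_\nu$ from Proposition~\ref{prop_path}.
By~\eqref{eqPhi}, it maximises the posterior among the colourings with profile $\nu$.
There are at most $(n+1)^q$ profiles, so Corollary~\ref{cor_blind} gives $\max_\nu\agree(\hat\sigma_\nu)=o(1)$ w.h.p.
All balanced profiles have the same value of $\Nin$ and the same minimum of $\Min$.
Hence $\Lbal_{\G^*}(\hat\sigma_\nu)=0$ for balanced $\nu$.

W.h.p.\ each of the communities $1$ and $2$ contains $\Omega(n)$ components that consist of a single edge.
Pair such edges from the two communities, and in each pair exchange the colours of one endpoint of each edge.
This lowers $\Min$ by $\Omega(n)$ and preserves the profile.
Recolouring $o(n)$ isolated vertices then makes the colouring balanced and changes $\Nin$ by $o(n^2)$.
So $\Lbal_{\G^*}(\SIGMA^*)=\Omega(1)$ w.h.p.
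\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_col}]
To achieve exact balance we set aside a few isolated vertices.
Choose a uniformly random set $B$ of $k$ vertices, and delete all edges of $\G^*$ that meet $B$.
Let $I(G)$ denote the set of isolated vertices of $G$.
At $(\sigma,G)$, the law of the modified pair has density
\[
\binom nk^{-1}\sum_{B'\subseteq I(G),\ |B'|=k}\pr[B'\subseteq I(\G^*)\mid\SIGMA^*=\sigma]^{-1}
\]
with respect to the law of $(\SIGMA^*,\G^*)$.
For fixed $k$ this density tends to one in probability, since w.h.p.\ $|I(\G^*)|\sim\eul^{-d}n$ and each probability in the sum is $\eul^{-dk}+o(1)$.
Moreover, by Fact~\ref{fact_tv}, the graph on $V_n\setminus B$ is within total variation distance $o(1)$ of the SBM on $n-k$ vertices.
Both approximations remain valid if $k\to\infty$ sufficiently slowly.

Apply Proposition~\ref{prop_good} on $V_n\setminus B$ with $\omega=\lfloor(k-q)/q^2\rfloor$.
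W.h.p.\ we obtain a proper colouring whose classes have size at most $(n-k)/q+q\omega\leq n/q-1$.
The isolated vertices in $B$ can be coloured so as to complete it to a balanced proper colouring $\sigma$.
All entries of $\rho(\sigma)$ are $q^{-2}+o(1)$, so $\agree(\sigma)=o(1)$.
By the total variation estimate, w.h.p.\ the original graph $\G^*$ has such a colouring as well.

Since $\Min(\G^*,\sigma)=0$, equation~\eqref{eqPhi} shows that $\Lbal_{\G^*}(\sigma)=0$.
Finally, w.h.p.\ $\Min(\G^*,\SIGMA^*)\sim\din n/(2q)$ and $\Nin(\SIGMA^*)=\Nin(\sigma)+o(n^2)$.
Therefore
\[
\Lbal_{\G^*}(\SIGMA^*)=\frac{\beta\din}{2q}+o(1)=\frac{d\beta+o(1)}{2(q-1)\eul^\beta+2}.\qedhere
\]
\end{proof}

\end{document}
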